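\documentclass[11pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,lmodern}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OC}{\mathcal{O}_{\mathbf{C}}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}^{+}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\Kla}{\widehat{K}_\infty^{\la}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Pbar}{\overline{P}}
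\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\title{Period matrices and pro-analytic de Rham periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F80; 14F30}

\begin{document}

\begin{abstract}
Gao, Porat and Poyeton proved that a Galois-invariant $\BdR$-lift of the Sen
operator of a $p$-adic Lie extension $K_\infty/K$ identifies the pro-analytic
vectors of $\BdR(K_\infty)$, equivariantly, with a power series ring over
$\Kla$. We give a short proof from the classical theorems of Tate and Sen.
Every locally analytic vector is the value, at Sen's period matrix, of a power
series with algebraic coefficients. A lift of the Sen operator lifts this matrix
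to $\BdR$, and we evaluate the same series at the lifted matrix. Higher locally
analytic vectors and the Berger--Colmez structure theory are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

The subject of this article is a theorem of Gao, Porat and Poyeton \cite{GPP26}
on the de Rham period ring of a $p$-adic Lie tower. Throughout, $K$ is a
complete discretely valued field of characteristic $0$ whose residue field is
perfect of characteristic $p$, and $K_\infty/K$ is an infinitely ramified Galois
extension whose group $\Gamma$ is a $p$-adic Lie group. We put
$H=\Gal(\Kbar/K_\infty)$ and $\BdR(K_\infty)=(\BdR)^H$, and we let $G_K$ act on
$\g=\Lie\Gamma$ through the adjoint representation. We first recall the theorem
and its original proof, and then explain a more direct one.

\subsection{Orientations and power series}

Berger and Colmez \cite{BC16} determined the field $\Kla$ of locally analytic
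vectors in $\widehat K_\infty$. Their answer is governed by the Sen operator, a
nonzero element $\Theta\in(\CC\otimes_{\Qp}\g)^{G_K}$. The de Rham counterpart
of $\Kla$ is the ring $\BdR(K_\infty)^{\pa}$ of pro-analytic vectors. For the
cyclotomic tower this ring is $K_\infty\llbracket t\rrbracket$
\cite[Proposition 2.6]{Por22}; see \cite{Poy25} for other towers and other
period rings. For general towers the following notion is decisive.

\begin{definition}[{\cite[Definition 4.1]{GPP26}}]
An \emph{orientation} of $K_\infty/K$ is an element
$\nabla\in(\BdR\otimes_{\Qp}\g)^{G_K}$ which reduces to $\Theta$ modulo $t$.
\end{definition}

An orientation acts on $\BdR(K_\infty)^{\pa}$ as a derivation. The main theorem
of \cite{GPP26} is as follows; its complete form is Theorem \ref{thm:main}.

\begin{theorem}[{\cite[Theorem 1.4]{GPP26}}]\label{thm:intro}
For every orientation $\nabla$, reduction modulo $t$ is a $\Gamma$-equivariant
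isomorphism $\BdR(K_\infty)^{\pa,\nabla=0}\cong\Kla$. The equation
$\nabla(\tau)=\tau$ has a nonzero solution in $\Fil^1\BdR(K_\infty)^{\pa}$, and
each such solution gives
\[
\BdR(K_\infty)^{\pa}=\BdR(K_\infty)^{\pa,\nabla=0}\llbracket\tau\rrbracket .
\]
\end{theorem}

Conversely, an equivariant power series description forces an orientation to
exist, and orientations classify these descriptions
\cite[Theorem 1.5]{GPP26}. We recover this in \S\ref{sec:orient}.

\subsection{From Sen periods to de Rham periods}

The difficulty in Theorem \ref{thm:intro} is to lift a locally analytic vector
to a pro-analytic one. In \cite[\S2]{GPP26} this is done by proving that higher
locally analytic vectors vanish. That proof combines the vanishing theorem of
\cite{Por24} with a descent argument in the solid formalism of \cite{RJRC22}.
The action of $\nabla$ on graded pieces is then found using
\cite[Th\'eor\`emes 3.4 and 6.1]{BC16}, first for towers containing the
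cyclotomic one, and in general by transporting the orientation to
$K_\infty(\mu_{p^\infty})$.

We write the lift down instead. Choose an embedding $\Gamma\subset\GL_r(\Qp)$,
and let $\rho:G_K\to\GL_r(\Qp)$ be the resulting representation. Sen's theory
provides a period matrix $\Pbar\in\GL_r(\CC)$ such that
$A=\Pbar\Theta\Pbar^{-1}$ has entries in $\Kbar$. There are three steps.
\begin{enumerate}
\item The orientation lifts $\Pbar$ to a matrix $P\in\GL_r(\BdR)$ with
$P\nabla=AP$ and $g(P)=\chi(g)^{-A}P\rho(g)$ for $g$ near $1$, where $\chi$ is
the cyclotomic character.
\item A locally analytic vector of $\CC(n)^H$ has the form $f(\Pbar)t^n$, where
$f$ is a convergent series over a finite extension of $K$ and
$f(e^{sA}u)=e^{ns}f(u)$. The series $f$ is obtained by translating the orbit map
of the vector.
\item Its lift is $f(P)t^n$. The two occurrences of $\chi$ cancel, so the orbit
map of this element is $g\mapsto f(P\rho(g))t^n$, which is visibly analytic.
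\end{enumerate}
An explicit $f$ with $n=1$ gives $\tau$. All towers are treated at once. Beyond
the basic properties of $\BdR$, the arithmetic input is Theorems \ref{thm:tate}
and \ref{thm:sen} below. In particular, the theorem of Berger and Colmez that
$\Theta$ kills $\Kla$, which is an input in \cite{GPP26}, comes out of the
argument.

Several ideas used here have earlier sources. The description of $\Kla$ by
functions on the group that are invariant under $e^{s\Theta}$ is due to Berger
and Colmez \cite[Th\'eor\`emes 1.9 and 6.1]{BC16}; step (2) for $n=0$ is a
version of it over $\Kbar$, for which we give a direct proof. Lemma
\ref{lem:const} is the trace argument of \cite{Col94} and
\cite[Th\'eor\`eme 3.2]{BC16}. Lifting a power series by lifting its variables
to de Rham periods occurs in Pan's work on modular curves \cite[\S6.4]{Pan22},
and in \cite[Example 5.7]{GPP26}, where it is deduced from the main theorem for
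the false Tate tower. Uniformizers of the form $e^zt$ appear in
\cite[Construction 5.14]{GPP26}. The classification in \S\ref{subsec:class}
follows \cite[\S6.2]{GPP26}. We do not reprove the vanishing theorem of
\cite{GPP26}, which is also used there for towers without an orientation and for
cohomological applications.

\subsection{Structure of the article}

In \S\ref{sec:period} we state the results of Tate and Sen and construct $P$.
The main theorem is proved in \S\ref{sec:main}. The converse and the
classification are in \S\ref{sec:orient}.

\subsection{Notation and conventions}

\subsubsection{$p$-adic Hodge theory}\label{sss:hodge}
Let $\CC$ be the completion of $\Kbar$, and put $\ell=\log\chi$. The letter $K'$
denotes a finite Galois extension of $K$, which we enlarge as needed. A statement
holds for \emph{small} $g$ (resp.\ \emph{small} $s$) if it holds on some open
subgroup of $G_K$ (resp.\ of $\Zp$). For example, $\chi(g)=e^{\ell(g)}$ for
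small $g$.

We abbreviate $B=\BdR$ and $B_m=B/t^mB$, and write $\theta:B\to\CC$ for the
reduction map. Recall from \cite{Fon94} that $\Kbar\subset B$, that
$t^nB/t^{n+1}B=\CC t^n=\CC(n)$, and that $B_m$ is a $\Qp$-Banach algebra whose
unit ball is the image of $\mathbf A_{\inf}$. The action of $G_K$ on $B_m$ and
the maps $K'\to B_m$ are continuous.

Put $B^\circ=\theta^{-1}(\OC)$. In $B_m$, an element of $B^\circ$ is the sum of
an element of the unit ball and a nilpotent, so it is power-bounded. Hence a
series in a Tate algebra $K'\langle X_1,\dots,X_d\rangle$ can be evaluated at
any point of $(B^\circ)^d$, with value in $B=\varprojlim B_m$. More generally,
substituting polynomials in $B^\circ[Y_1,\dots,Y_e]$ gives an element of
$B_m\langle Y_1,\dots,Y_e\rangle$ for every $m$. In particular, if
$Z\in\Mat_r(B)$, then $e^{sZ}$ is defined for small $s$.

We often use that a nonzero element of $\CC\langle X_1\rangle$ has finitely many
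zeros in $\Zp$, and hence that an element of $\CC\langle X_1,\dots,X_d\rangle$
is determined by its values on $\Zp^d$.

\subsubsection{Locally analytic vectors}\label{sss:la}
Subrings of $B$ are filtered by their intersections with the $t^nB$. Since
$\widehat K_\infty$ is perfectoid, $B^H$ is a discrete valuation ring with
$B^H/\Fil^m=B_m^H$ and $\gr^nB^H=\CC(n)^H$ (see \cite[\S6]{Sch13}). Put
\[
R=\BdR(K_\infty)^{\pa},\qquad L_n=(\CC(n)^H)^{\la}\quad(n\ge0).
\]
Thus $R$ consists of the $x\in B^H$ whose orbit map $\Gamma\to B_m$ is locally
analytic for every $m$. It is enough to check this near $1\in\Gamma$. The ring
$R$ is complete for its filtration, because membership is tested modulo each
$t^m$. Let $\sigma_n:\Fil^nR\to L_n$ be reduction modulo $t^{n+1}$.

A quotient of locally analytic $\CC$-valued functions is locally analytic where
the denominator is nonzero. Therefore $L_0=\Kla$ is a field, and
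$\dim_{L_0}L_n\le1$.

\subsubsection{Derivations}\label{sss:der}
Fix a basis $(\partial_i)$ of $\g$, and write an orientation as
$\nabla=\sum b_i\otimes\partial_i$. By invariance, the $\Qp$-span of the $b_i$
is a quotient of the dual of the adjoint representation, so $b_i\in R$. Then
$\nabla(x)=\sum b_i\partial_i(x)$ is a $K_\infty$-linear derivation of $R$ which
preserves the filtration and commutes with $\Gamma$. In the same way $\Theta$
lies in $L_0\otimes\g$ and acts on each $L_n$, and
$\sigma_n\circ\nabla=\Theta\circ\sigma_n$.

The tower $K'K_\infty/K$ has the same adjoint representation as $K_\infty/K$. So
$\nabla$ also acts on $R_{K'}=\BdR(K'K_\infty)^{\pa}$, and commutes there with
the finite group $\Delta=\Gal(K'K_\infty/K_\infty)$. Consequently the map
\[
\Tr=\sum_{\delta\in\Delta}\delta:\ R_{K'}\longrightarrow R_{K'}^{\Delta}=R
\]
commutes with $\nabla$ and preserves the filtration.

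\section{Period matrices}\label{sec:period}

In \S\ref{subsec:classical} we collect the classical results that we need. In
\S\ref{subsec:lift} we turn an orientation into a period matrix over $B$.

\subsection{The theorems of Tate and Sen}\label{subsec:classical}

\begin{theorem}[{\cite[\S3]{Tat67}, \cite{Ax70}}]\label{thm:tate}
\hfill
\begin{enumerate}
\item For a closed subgroup $G\subset G_K$, the field $\CC^G$ is the closure of
$\Kbar^G$.
\item For $j\neq0$, the continuous cohomology groups $H^0(G_{K'},\CC(j))$ and
$H^1(G_{K'},\CC(j))$ vanish. In particular $B^{G_{K'}}=K'$.
\item Let $M=\bigcup M_j$ be the cyclotomic $\Zp$-extension of $K'$, with finite
layers $M_j$. The normalized traces extend to continuous $K'$-linear
$G_{K'}$-equivariant maps $T_j:\widehat M\to M_j$, and $T_j(y)\to y$ for every
$y\in\widehat M$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:const}
Let $h(s)=\sum h_is^i\in\CC\llbracket s\rrbracket$ converge on a disc $p^N\Zp$
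containing $\ell(G_{K'})$. If $g(h(0))=h(\ell(g))$ for all $g\in G_{K'}$, then
$h$ is a constant in $K'$.
\end{lemma}

\begin{proof}
The normal subgroup $G_M=\ker(\ell|_{G_{K'}})$ fixes $h(0)$ and its
$G_{K'}$-conjugates. These are the values of $h$ on the infinite set
$\ell(G_{K'})$, so $G_M$ fixes every $h_i$, that is, $h_i\in\widehat M$. The
series $\sum T_j(h_i)s^i$ takes the value $g(T_j(h_0))$ at $s=\ell(g)$. It thus
takes finitely many values on an infinite set, so $T_j(h_i)=0$ for $i\geq1$.
Letting $j\to\infty$ gives $h=h_0$, and then $h_0$ is fixed by $G_{K'}$.
\end{proof}

By Ado's theorem and induction from an open subgroup, $\Gamma$ has a faithful
finite-dimensional representation. We fix one, so that
$\Gamma\subset\GL_r(\Qp)$ and $\g\subset\Mat_r(\Qp)$, and we write
$\rho:G_K\to\Gamma$ for the projection.

\begin{theorem}[{\cite[Theorems 2--4, 11 and 12]{Sen80}}]\label{thm:sen}
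There are $\Pbar\in\GL_r(\CC)$ and $A\in\Mat_r(\Kbar)$ such that
\begin{equation}\label{eq:sen}
\rho(g)\,g(\Pbar)^{-1}=\Pbar^{-1}e^{\ell(g)A}\qquad\text{for small }g.
\end{equation}
The matrix $\Theta=\Pbar^{-1}A\Pbar$ lies in $(\CC\otimes\g)^{G_K}$ and is
independent of the choices. It is nonzero, because $K_\infty/K$ is infinitely
ramified.
\end{theorem}

Here the columns of $\Pbar^{-1}$ are a basis of
$\mathbf D_{\mathrm{Sen}}(\rho)$, and $A$ is the matrix of the Sen operator in
this basis. By definition, $\Theta$ is the Sen operator of the tower. We fix
$\Pbar$ and $A$ from now on, and assume that every $K'$ contains the entries
of $A$.

\subsection{The period matrix of an orientation}\label{subsec:lift}

Through $\g\subset\Mat_r(\Qp)$, an orientation is also a matrix in $\Mat_r(B)$.

\begin{proposition}\label{prop:P}
Let $\nabla$ be an orientation. Then $\Pbar$ has a lift $P\in\GL_r(B)$ such that
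\begin{equation}\label{eq:P}
P\nabla=AP,\qquad g(P)=e^{-\ell(g)A}P\rho(g)\quad\text{for small }g.
\end{equation}
\end{proposition}

\begin{proof}
The invariance of $\nabla$ says that it commutes with the action
$v\mapsto\rho(g)g(v)$ of $G_K$ on $W=B^r$. So for $K'$ large,
\[
g*v=e^{-\ell(g)\nabla}\rho(g)g(v)
\]
is another continuous semilinear action of $G_{K'}$ on $W$ which commutes with
$\nabla$. By \eqref{eq:sen}, the columns of $\Pbar^{-1}$ are a $*$-invariant
basis of $W/tW$. Hence $t^jW/t^{j+1}W\cong\CC(j)^r$ for this action.

Suppose that $v\in W$ is $*$-invariant modulo $t^j$, with $j\ge1$. The cocycle
$g\mapsto g*v-v$ with values in $t^jW/t^{j+1}W$ is a coboundary by Theorem
\ref{thm:tate}(2). So we can correct $v$ by an element of $t^jW$ to make it
invariant modulo $t^{j+1}$. In the limit, the columns of $\Pbar^{-1}$ lift to a
$*$-invariant basis of $W$. Let $P^{-1}$ be the matrix with these columns.

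The matrix $P\nabla P^{-1}$ of $\nabla$ in this invariant basis has entries in
$B^{G_{K'}}=K'$. It reduces to $A$, so it equals $A$. The invariance of the basis
now reads $\rho(g)g(P)^{-1}=e^{\ell(g)\nabla}P^{-1}=P^{-1}e^{\ell(g)A}$, which
is the second formula.
\end{proof}

\section{\texorpdfstring{Pro-analytic vectors in $\BdR$}{Pro-analytic vectors}}
\label{sec:main}

In this section we fix an orientation $\nabla$ and a matrix $P$ as in
Proposition \ref{prop:P}. We state the theorem in \S\ref{subsec:statement},
study functions of the period matrix in \S\ref{subsec:weight}, and conclude in
\S\ref{subsec:proof}.

\subsection{Statement of the main theorem}\label{subsec:statement}

Recall that $R=\BdR(K_\infty)^{\pa}$ and $L_n=(\gr^n\BdR(K_\infty))^{\la}$.

\begin{theorem}[{\cite[Theorem 5.5]{GPP26}}]\label{thm:main}
\hfill
\begin{enumerate}
\item The map $\theta:R^{\nabla=0}\to\Kla$ is a $\Gamma$-equivariant isomorphism
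of $K$-algebras.
\item For $n\ge1$ we have $R^{\nabla=n}\subset\Fil^nR$ and $\gr^nR=L_n$. The map
$\sigma_n:R^{\nabla=n}\to L_n$ is an isomorphism of one-dimensional semilinear
representations of $\Gamma$ over $\Kla$.
\item Summation is an isomorphism $\prod_{n\ge0}R^{\nabla=n}\to R$. It gives a
$\Gamma$-equivariant isomorphism of $\Kla$-algebras
\[
\Phi_\nabla:\ \widehat{\Sym}_{\Kla}(L_1)=\prod_{n\ge0}L_n
\xrightarrow{\ \sim\ }R,
\]
and $R=R^{\nabla=0}\llbracket\tau\rrbracket$ for every nonzero
$\tau\in R^{\nabla=1}$.
\end{enumerate}
\end{theorem}

\subsection{Functions of the period matrix}\label{subsec:weight}

For $k\ge1$ and $S\in\{\Zp,\OC,B^\circ\}$, let $U_k(S)$ be the group
$1+p^k\Mat_r(S)$. The coset $D_k=\Pbar\,U_k(\OC)$ is open in $\GL_r(\CC)$, so we
can choose a point $Q=Q_k\in D_k$ with entries in $\Kbar$. We use on $D_k$ the
coordinates
\[
u=Q(1+p^kX),\qquad X\in\Mat_r(\OC),
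\]
and when working on $D_k$ we assume that $K'$ contains the entries of $Q$. Since
$e^{sA}\Pbar=\Pbar e^{s\Theta}$, left multiplication by $e^{sA}$ preserves $D_k$
for small $s$.

\begin{definition}
Let $n\geq0$. A \emph{function of weight $n$} is a function $f$ on some $D_k$,
given by a series in some $K'\langle X\rangle$, such that for small $s$
\begin{equation}\label{eq:weight}
f(e^{sA}u)=e^{ns}f(u)\qquad\text{for all }u\in D_k.
\end{equation}
\end{definition}

The coefficients of $f$ lie in $K'\subset B$. So by \S\ref{sss:hodge}, $f$ can
be evaluated on $QU_k(B^\circ)=\theta^{-1}(D_k)$, and in particular at $P$. We
have $\theta(f(P))=f(\Pbar)$.

\begin{proposition}\label{prop:eval}
If $f$ has weight $n$, then $x=f(P)t^n$ lies in $R_{K'}$ for $K'$ large, and
$\nabla(x)=nx$.
\end{proposition}

\begin{proof}
Write $df_u(Z)=\sum_{i,j}Z_{ij}\,\frac{\partial f}{\partial u_{ij}}(u)$.
Differentiating \eqref{eq:weight} at $s=0$ gives $df_u(Au)=nf(u)$. This
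relation, and \eqref{eq:weight} for each small $s$, are identities in
$K'\langle X\rangle$. They therefore hold for all $u\in QU_k(B^\circ)$. For
small $g$ we get from \eqref{eq:P}
\[
g(x)=\chi(g)^nf(g(P))\,t^n
=e^{n\ell(g)}f\bigl(e^{-\ell(g)A}P\rho(g)\bigr)t^n=f(P\rho(g))\,t^n .
\]
Enlarge $K'$ so that this holds on $G_{K'}$. Then $x$ is fixed by
$H\cap G_{K'}$. By \S\ref{sss:hodge}, the function $Y\mapsto f(P(1+p^kY))$ is
given modulo each $t^m$ by an element of $B_m\langle Y\rangle$. Hence
$x\in R_{K'}$, and the chain rule gives $\partial(x)=df_P(P\partial)t^n$ for
$\partial\in\g$. As $df_P$ is $B$-linear,
\[
\nabla(x)=df_P(P\nabla)\,t^n=df_P(AP)\,t^n=nx.\qedhere
\]
\end{proof}

The next two results supply functions of weight $n$. They do not involve the
orientation.

\begin{proposition}\label{prop:orbit}
Every $y\in L_n$ equals $f(\Pbar)t^n$ for some function $f$ of weight $n$.
\end{proposition}

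\begin{proof}
We first extend the orbit map of $y$ from $\Gamma$ to $\GL_r$. Let
$\mathfrak m$ be a linear complement of $\g$ in $\Mat_r(\Qp)$. By the inverse
function theorem, $(\gamma,Z)\mapsto\gamma(1+Z)$ is an analytic isomorphism from
$\Gamma_0\times\mathfrak m_0$ onto a neighbourhood of $1$ in $\GL_r(\Qp)$, for
some open subgroups $\Gamma_0\subset\Gamma$ and
$\mathfrak m_0\subset\mathfrak m$. Define a $\CC$-valued function $F$ on this
neighbourhood by
\[
F(\gamma(1+Z))\,t^n=\gamma(y).
\]
It is locally analytic. So for $k$ large, $F(1+p^kY)$ is given by a series in
$\CC\langle Y\rangle$, and this series extends $F$ to $U_k(\OC)$. For small $g$
we have
\begin{equation}\label{eq:F}
g(F(v))=\chi(g)^{-n}F(\rho(g)g(v))\qquad\text{for all }v\in U_k(\OC).
\end{equation}
Indeed, let $F^g$ be the series obtained by applying $g$ to the coefficients of
$F$. By the definition of $F$, the series $F^g(v)$ and
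$\chi(g)^{-n}F(\rho(g)v)$ agree on $U_k(\Zp)$. Hence they are equal, and
\eqref{eq:F} follows by evaluating them at $g(v)$.

Now put $f(u)=F(\Pbar^{-1}u)$ for $u\in D_k$. This is a series in
$\CC\langle X\rangle$, and $f(\Pbar)t^n=F(1)t^n=y$. Choose $N\geq2$ with
$p^N\Theta\in p^{k+2}\Mat_r(\OC)$. Choose $K'$ so that
$\chi(G_{K'})\subset1+p^N\Zp$ and so that \eqref{eq:sen} and \eqref{eq:F} hold
on $G_{K'}$. Let $u\in QU_k(\Zp)$. The function
\[
h(s)=e^{-ns}f(e^{sA}u)=e^{-ns}F(e^{s\Theta}\Pbar^{-1}u)
\]
is a convergent power series on $p^N\Zp$. Every $g\in G_{K'}$ fixes $u$, so
\eqref{eq:F} and \eqref{eq:sen} give
\[
g(h(0))=\chi(g)^{-n}F\bigl(\rho(g)g(\Pbar)^{-1}u\bigr)
=e^{-n\ell(g)}F\bigl(\Pbar^{-1}e^{\ell(g)A}u\bigr)=h(\ell(g)).
\]
By Lemma \ref{lem:const}, $h$ is a constant in $K'$. In other words, at every
point with $X\in\Mat_r(\Zp)$ we have $f(u)\in K'$, and \eqref{eq:weight} holds
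for $s\in p^N\Zp$. These points determine a series. So the coefficients of $f$
are fixed by $G_{K'}$, and \eqref{eq:weight} holds on all of $D_k$.
\end{proof}

\begin{lemma}\label{lem:one}
There is a function $f$ of weight $1$ with $f(\Pbar)\neq0$.
\end{lemma}

\begin{proof}
The matrix $A$ either has a nonzero eigenvalue or is nilpotent and nonzero. So
there is a nonzero row vector $w$ over $\Kbar$ such that either $wA=\lambda w$
with $\lambda\ne0$, or $wA=0$ and $w=w'A$ for a row vector $w'$ over $\Kbar$.
Choose a column vector $v$ over $\Qp$ with $w\Pbar v\neq0$. In the two cases put
respectively
\[
z(u)=\frac1\lambda\log\frac{wuv}{wQv},\qquad
z(u)=\frac{w'uv}{wuv}-\frac{w'Qv}{wQv}.
\]
As $k\to\infty$ we have $Q_k\to\Pbar$. So for $k$ large, $z$ lies in some
$K'\langle X\rangle$ and has Gauss norm $O(|p|^k)$, and $f=e^z$ lies in
$K'\langle X\rangle$ as well. In the first case $we^{sA}=e^{s\lambda}w$. In the
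second, $we^{sA}=w$ and $w'e^{sA}=w'+sw$. In both cases $z(e^{sA}u)=z(u)+s$, so
$f$ has weight $1$.
\end{proof}

\subsection{Proof of the theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\geq0$ and $y\in L_n$. Write $y=f(\Pbar)t^n$ by Proposition
\ref{prop:orbit}. By Proposition \ref{prop:eval}, the element
$x=|\Delta|^{-1}\Tr(f(P)t^n)$ of $\Fil^nR$ satisfies $\nabla(x)=nx$. Since $H$
fixes $y$, we have $\sigma_n(x)=y$. It follows that $\gr^nR=L_n$, and that
\begin{equation}\label{eq:theta}
\Theta(y)=ny\qquad\text{for all }y\in L_n.
\end{equation}
Conversely, let $x\in R^{\nabla=n}$ be nonzero, say
$x\in\Fil^jR\setminus\Fil^{j+1}R$. Applying \eqref{eq:theta} to
$\sigma_j(x)\ne0$ shows that $j=n$. Thus $R^{\nabla=n}\subset\Fil^nR$, and
$\sigma_n:R^{\nabla=n}\to L_n$ is bijective. These bijections commute with
$\Gamma$, and they respect products because $\nabla$ is a derivation. This proves
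(1), and also (2) except for the dimension.

Take $f$ as in Lemma \ref{lem:one}. By linear independence of characters, there
is $a\in K'K_\infty$ such that $\Tr(af(P)t)\neq0$. This element lies in
$R^{\nabla=1}$ by Proposition \ref{prop:eval}. Let $\tau$ be any nonzero element
of $R^{\nabla=1}$. Then $\sigma_n(\tau^n)\ne0$, and $\dim_{L_0}L_n\le1$ by
\S\ref{sss:la}. Hence $L_n=\Sym^n_{L_0}L_1$ has dimension one, and
$R^{\nabla=n}=R^{\nabla=0}\tau^n$. This completes (2).

Finally, we have shown that $\Fil^nR=R^{\nabla=n}\oplus\Fil^{n+1}R$ for all $n$.
Since $R$ is complete and separated, (3) follows.
\end{proof}

\begin{remark}
The first trace in the proof can be omitted. The $\Delta$-conjugates of
$f(P)t^n$ lie in $R_{K'}^{\nabla=n}$ and all reduce to $y$, so they coincide by
the theorem for $K'K_\infty/K$. The isomorphism is therefore given by
\[
\Phi_\nabla\bigl(f(\Pbar)t^n\bigr)=f(P)t^n .
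\]
\end{remark}

\begin{example}[The false Tate extension]
Let $K_\infty=K(\mu_{p^\infty},\pi^{1/p^\infty})$ for a uniformizer $\pi$, and
let $c$ be the Kummer cocycle. The element
$\tilde\alpha=\log([\pi^\flat]/\pi)/t$ of $B$ satisfies
$\chi(g)g(\tilde\alpha)=\tilde\alpha+c(g)$. So \eqref{eq:P} holds with
\[
\rho=\begin{pmatrix}\chi&c\\0&1\end{pmatrix},\quad
A=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
P=\begin{pmatrix}1&\tilde\alpha\\0&1\end{pmatrix},\quad
\nabla=\begin{pmatrix}1&\tilde\alpha\\0&0\end{pmatrix}.
\]
The function $u_{11}$ has weight $1$ and gives $\tau=t$. The function
$u_{12}/u_{11}$ has weight $0$ and gives
$\Phi_\nabla(\theta(\tilde\alpha))=\tilde\alpha$, in agreement with
\cite[Example 5.7]{GPP26}.
\end{example}

\section{Consequences for orientations}\label{sec:orient}

We no longer assume that an orientation exists. Ring homomorphisms in this
section are $\Qp$-linear.

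\subsection{A criterion for orientability}

\begin{theorem}
The following are equivalent.
\begin{enumerate}
\item The tower $K_\infty/K$ has an orientation.
\item There is a $\Gamma$-equivariant ring isomorphism
$\widehat{\Sym}_{\Kla}(L_1)\cong R$.
\item There is a $\Gamma$-equivariant ring homomorphism $\iota:\Kla\to R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} shows that (1) implies (2), and (2) implies (3) by
restriction. Assume (3). A $K$-basis $(e_j)$ of
$(\CC\otimes\g)^{G_K}=(L_0\otimes\g)^\Gamma$ is linearly independent over $L_0$,
because $L_0^\Gamma=K$. Since $\theta\iota$ is an equivariant field embedding,
the vectors $(\theta\iota\otimes1)(e_j)$ are again invariant and linearly
independent, so they are again a $K$-basis. They lift to the invariant vectors
$(\iota\otimes1)(e_j)$. Hence the $K$-linear map
$(B\otimes\g)^{G_K}\to(\CC\otimes\g)^{G_K}$ is onto, and $\Theta$ lifts.
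\end{proof}

\subsection{Orientations and power series descriptions}\label{subsec:class}

In the next statement, \emph{equivariant} means compatible with the action of
$\Gamma$ and with the derived action of $\g$. For continuous maps the second
condition follows from the first. The proof in \cite{GPP26} also uses both.

\begin{theorem}[{\cite[Theorem 6.3]{GPP26}}]
There are natural bijections between:
\begin{enumerate}
\item orientations $\nabla$ of $K_\infty/K$;
\item equivariant isomorphisms of filtered rings
$\Phi:\widehat{\Sym}_{\Kla}(L_1)\to R$ which induce the identity on graded
pieces;
\item equivariant ring homomorphisms $\iota:\Kla\to R$ with
$\theta\iota=\mathrm{id}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nabla=\sum b_i\otimes\partial_i$ be an orientation. Differentiating its
invariance along $\partial_j$ gives
\begin{equation}\label{eq:inv}
\sum_i\partial_j(b_i)\otimes\partial_i
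+\sum_ib_i\otimes[\partial_j,\partial_i]=0 .
\end{equation}
So the derivation $\nabla$ commutes with $\g$, and hence so does $\Phi_\nabla$.
We thus have maps $(1)\to(2)\to(3)\to(1)$, given by
\[
\nabla\mapsto\Phi_\nabla,\qquad\Phi\mapsto\Phi|_{L_0},\qquad
\iota\mapsto\nabla_\iota=(\iota\otimes1)(\Theta).
\]
We check that each of the three cyclic composites is the identity.

Start from $\nabla$. Multiply \eqref{eq:inv} by $b_j$ and sum over $j$. The
brackets cancel by antisymmetry, which leaves $\nabla(b_i)=0$. Hence
$b_i=\Phi_\nabla(\theta(b_i))$, and we recover $\nabla$.

Start from $\Phi$, and put $\iota=\Phi|_{L_0}$. For $y\in L_n$, equivariance and
\eqref{eq:theta} give
\[
\nabla_\iota(\Phi(y))=\Phi(\Theta(y))=n\Phi(y).
\]
So $\Phi(y)$ is the unique lift of $y$ to $R^{\nabla_\iota=n}$, and
$\Phi=\Phi_{\nabla_\iota}$. If we start from $\iota$, the same computation with
$n=0$ gives $\iota=\Phi_{\nabla_\iota}|_{L_0}$.
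\end{proof}

\end{document}
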